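\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage[hidelinks,hypertexnames=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{const}{Construction}

\newcommand{\sat}{\mathrm{sat}}

\title{Partite Saturation Numbers for Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning subgraph of the complete $k$-partite graph with parts of size $n$ is \textit{$K_r$-saturated} if it has no copy of $K_r$, but acquires one whenever an edge is added between two parts. Let $\sat(n,k,r)$ be the least number of edges in such a subgraph. The study of this function was begun by Ferrara, Jacobson, Pfender, and Wenger. Gir\~ao, Kittipassorn, and Popielarz showed that $\sat(n,k,r)/n$ tends to a limit $\alpha(k,r)\geq k(2r-4)$. They conjectured that $\alpha(k,r)=(k-1)(4r-k-6)$ for $5\leq r\leq k\leq 2r-4$, and asked for $\alpha(k,r)$ when $k\geq 2r-2$ and $r\equiv 1,3 \pmod 6$. We disprove the conjecture and answer the question. Our main result is that $\sat(n,k,r)=k(2r-4)n+O(1)$ for all $r\geq 4$ and $k\geq r+6$. We also show that $\alpha(k,r)=k(2r+O(\sqrt r))$ throughout the range $k\geq r$.
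\end{abstract}

\section{Introduction}

Saturation problems ask how sparse a graph can be if it is maximal subject to avoiding a given subgraph. The first result of this kind is the theorem of Erd\H{o}s, Hajnal, and Moon~\cite{EHM} that a maximal $K_r$-free graph on $n\geq r$ vertices has at least $(r-2)n-\binom{r-1}{2}$ edges. A bipartite analogue was soon proved by Bollob\'as~\cite{Bollobas} and by Wessel~\cite{Wessel}, and many other host graphs have been considered since; see the survey~\cite{survey}.

Here the host is the complete $k$-partite graph $K_{k\times n}$, whose parts $V_1,\dots,V_k$ each have $n$ vertices. Given $k\geq r\geq 3$, a spanning subgraph $G$ of $K_{k\times n}$ is \textit{$K_r$-saturated} if it has the following two properties.

\begin{enumerate}
\item $G$ contains no copy of $K_r$;
\item If $x,y$ are non-adjacent vertices in different parts, then $G+xy$ contains a copy of $K_r$.
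\end{enumerate}

The \textit{partite saturation number} $\sat(n,k,r)$ is the least number of edges in such a graph. Ferrara, Jacobson, Pfender, and Wenger~\cite{FJPW} raised the problem of determining it, and found $\sat(n,k,3)$ for $n\geq 100$. Roberts~\cite{Roberts} then proved that $\sat(n,4,4)=18n-21$ for large $n$. (For recent work on four-cycles in the same host, see~\cite{XHLQ}.) To our knowledge, the best general results are those of Gir\~ao, Kittipassorn, and Popielarz.

\begin{thm}[\cite{GKP}]\label{known}
For $k\geq r\geq 3$, the limit $\alpha(k,r)\coloneqq\lim_{n\to\infty}\sat(n,k,r)/n$ exists, and
\[k(2r-4)\leq \alpha(k,r)\leq
\begin{cases}(k-1)(4r-k-6) & \text{if } k\leq 2r-3,\\ (k-1)(2r-3) & \text{if } k\geq 2r-3.\end{cases}\]
The lower bound is attained if $k=2r-3$, if $r$ is even and $k\geq 2r-2$, or if $r\equiv 2\pmod 3$ and $k\geq 2r-1$. On the other hand, $\alpha(k,3)=3(k-1)$, and $\alpha(r,r)>r(2r-4)$ for $r\geq 4$.
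\end{thm}

Two large families of cases are left open by Theorem~\ref{known}. For a third of all clique sizes, it does not give $\alpha(k,r)$ however large $k$ is. For $k\leq 2r-4$, the bounds move apart as $k$ decreases, until at $k=r$ they are roughly $2r^2$ and $3r^2$. Accordingly, \cite{GKP} closes with the following problem and conjecture.

\begin{prob}[\cite{GKP}]\label{gkp problem}
Find $\alpha(k,r)$ when $k\geq 2r-2$ and $r\equiv 1,3\pmod 6$.
\end{prob}

\begin{conj}[\cite{GKP}]\label{gkp conjecture}
If $5\leq r\leq k\leq 2r-4$, then $\alpha(k,r)=(k-1)(4r-k-6)$.
\end{conj}

We show that the lower bound is the truth as soon as $k$ exceeds $r$ by a small absolute constant.

\begin{restatable}{thm}{mainthm}\label{main}
Let $r\geq 4$. Suppose that $k\geq r+4$ if $r$ is even, and that $k\geq r+6$ if $r$ is odd. Then
\[\sat(n,k,r)=k(2r-4)n+O(1).\]
\end{restatable}

The conjectured value exceeds the lower bound by
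\begin{equation}\label{gap}
(k-1)(4r-k-6)-k(2r-4)=(k-2)(2r-3-k),
\end{equation}
which is positive for $k\leq 2r-4$. Hence Conjecture~\ref{gkp conjecture} is false. For instance, $\alpha(12,8)=144$, whereas the conjectured value is $154$.

Since $2r-2\geq r+6$ for $r\geq 8$, and since $\alpha(k,3)$ is known, the only case of Problem~\ref{gkp problem} which escapes Theorem~\ref{main} is $(k,r)=(12,7)$. A variant of our construction handles it, and so completes the solution.

\begin{restatable}{thm}{smallcase}\label{small case}
$\sat(n,12,7)=120n+O(1)$.
\end{restatable}

For each $r$, at most six values of $k$ lie outside Theorem~\ref{main}. We do not find $\alpha(k,r)$ exactly for these in general, but we show that the lower bound is still asymptotically correct.

\begin{restatable}{thm}{fewparts}\label{few parts}
For all $k\geq r\geq 4$,
\[\alpha(k,r)\leq k\left(2r-4+5\sqrt{r-2}\right).\]
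\end{restatable}

Thus $\alpha(k,r)=(2+o(1))kr$ as $r\to\infty$, uniformly in $k\geq r$. In particular, $\alpha(r,r)$ is asymptotic to $2r^2$, and not to $3r^2$. If $r\geq 50$ and $r\leq k\leq r+5$, then~\eqref{gap} is at least $0.96k(r-8)>5k\sqrt{r-2}$. So for $r\geq 50$, Conjecture~\ref{gkp conjecture} fails for \emph{every} $k$ in its range.

For the error term in our lower bound, we borrow one step of the argument by which Halfpap, Lidick\'y, and Masa\v{r}\'ik~\cite{HLM} found the asymptotics of the proper rainbow saturation number of $C_4$. Their lower bound starts from a vertex of small degree, extracts a dominating set, and counts the edges incident to the remaining vertices. Their construction fills a neighborhood with copies of one six-vertex tile, together with a larger tile that absorbs the remainder, in such a way that any new edge creates a forbidden configuration in that neighborhood. Ours resembles it in filling neighborhoods with a six-vertex tile. In our setting, $k$ overlapping neighborhoods must be tiled at once, and the main new ingredient is an arrangement of the tiles along the translates of $\{0,1,3\}$. The reduction to a graph of bounded size and the lower bound are due to~\cite{GKP}; we include short proofs of the forms that we need. Our contribution is the constructions.

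Section~\ref{many section} contains the proof of Theorem~\ref{main}. In Section~\ref{few section}, we give the constructions for Theorems~\ref{small case} and~\ref{few parts}.

\paragraph{Notation.}
Throughout, $s\coloneqq r-2$ and $[k]\coloneqq\{1,\dots,k\}$. An \emph{$s$-clique} is a set of $s$ pairwise adjacent vertices. We write $d(v)$ for the degree of $v$ and $N(v)$ for its neighborhood. Two vertex sets are \emph{complete} to each other if all edges between them are present. In estimates for $\sat(n,k,r)$, the term $O(1)$ may depend on $k$ and $r$.

\section{Bounds for many parts}\label{many section}

Each of our saturated graphs consists of a dominating set of bounded size and an independent set, in which all vertices from the same part have the same neighborhood. We first record what is required of the dominating set.

A \textit{$(k,r)$-core} is a graph $H$, partitioned into independent sets $H_1,\dots,H_k$ (its \emph{parts}, which may be empty), together with sets $A_i\subseteq V(H)\setminus H_i$ for $i\in[k]$, such that the following hold.

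\begin{enumerate}
\item[(C1)] $H$ has no $(s+2)$-clique, and no $A_i$ contains an $(s+1)$-clique;
\item[(C2)] For all $i\neq j$, the set $A_i\cap A_j$ contains an $s$-clique;
\item[(C3)] For all $i$ and all $w\in V(H)\setminus(A_i\cup H_i)$, the set $A_i\cap N(w)$ contains an $s$-clique.
\end{enumerate}

\begin{prop}\label{blow up}
Given a $(k,r)$-core $H$ and $n\geq |V(H)|$, we have
\[\sat(n,k,r)\leq n\sum_{i=1}^k|A_i|+\binom{|V(H)|}{2}.\]
\end{prop}

\begin{proof}
Enlarge each $H_i$ to a set $V_i$ of size $n$, and join every vertex of $V_i\setminus H_i$ to all of $A_i$. The new vertices are pairwise non-adjacent, so the graph is $K_r$-free by (C1). By (C2) and (C3), adding any missing edge of $K_{k\times n}$ incident to a new vertex creates a $K_r$. Now add edges of $K_{k\times n}$ inside $V(H)$ for as long as this can be done without creating a $K_r$. The result is $K_r$-saturated and has at most the stated number of edges.
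\end{proof}

To attain the lower bound, we need a core in which every $A_i$ has exactly $2s$ vertices. We assemble it from two small graphs. For $g\in\{2,3\}$, the \textit{tile of width $g$} is the complement of the cycle $C_{3g}$. That is, its vertex set is $\mathbb{Z}_{3g}$, and distinct vertices are adjacent unless they differ by $\pm1$. The three residue classes modulo $3$ are the \textit{sides} of the tile. Each side is a $g$-clique.

\begin{prop}\label{tiles}
A tile of width $g\in\{2,3\}$ has the following properties.
\begin{enumerate}
\item The union of two sides contains no $(g+1)$-clique;
\item Every vertex $w$ is complete to a $g$-clique in the union of the two sides not containing $w$;
\item The tile contains no $(g+2)$-clique.
\end{enumerate}
\end{prop}

\begin{proof}
Deleting one side from the cycle $C_{3g}$ leaves a matching with $g$ edges. A subset of the other two sides is a clique of the tile exactly when it contains at most one end of each of these edges, which gives~(1). If $w$ is in the deleted side, then $w-1$ and $w+1$ lie on different edges of the matching, since $g\geq 2$. We may therefore pick one end of each edge while avoiding both, which gives~(2). Finally, $C_{3g}$ has independence number $\lfloor 3g/2\rfloor=g+1$.
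\end{proof}

Every $A_i$ will consist of two sides from each tile. The parts will be divided into numbered groups, and the sides of the $t$-th tile will be placed in groups $t$, $t+1$, and $t+3$. The next lemma tells us which two sides to take. For integers $j$ and $t$, define
\[F_j(t)\coloneqq
\begin{cases}
\{t+1,t+3\} & \text{if } t\geq j,\\
\{t,t+1\} & \text{if } j-t\in\{3,5,7,\dots\},\\
\{t,t+3\} & \text{if } j-t\in\{1\}\cup\{2,4,6,\dots\}.
\end{cases}\]

\begin{lemma}\label{paths}
For all integers $i,j,u$, the following hold.
\begin{enumerate}
\item None of the pairs $F_j(t)$ contains $j$;
\item There is an injection $\varphi:\mathbb{Z}\to\mathbb{Z}$ with $\varphi(t)\in F_i(t)\cap F_j(t)$ for all $t$;
\item There is an injection $\psi:\mathbb{Z}\setminus\{u\}\to\mathbb{Z}\setminus\{u,u+1,u+3\}$ with $\psi(t)\in F_j(t)$ for all $t\neq u$.
\end{enumerate}
\end{lemma}

\begin{figure}[h]
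\centering
\begin{tikzpicture}[scale=0.85]
\foreach \xa/\xb in {-7/-6,-6/-3,-3/-2,-2/1,1/3,3/5}
  {\draw[thick,red] (\xa,0) to[bend left=55] (\xb,0);}
\foreach \xa/\xb in {-9/-8,-8/-5,-5/-4,-4/-1,-1/2,2/4,4/6}
  {\draw[thick,blue] (\xa,0) to[bend right=55] (\xb,0);}
\foreach \x in {-9,...,-1} {\filldraw (\x,0) circle (0.06cm);}
\foreach \x in {1,...,6} {\filldraw (\x,0) circle (0.06cm);}
\draw (0,0) circle (0.06cm);
\foreach \x in {-9,...,6} {\node at (\x,-1.2) {\scriptsize $\x$};}
\end{tikzpicture}
\caption{The pairs $F_0(t)$ form two paths, $R$ (above) and $R'$ (below)}\label{two paths}
\end{figure}

\begin{proof}
The statements are invariant under translation, and (2) is symmetric in $i$ and $j$. We may thus assume that $j=0$ and $i\leq 0$. Viewed as edges, the pairs $F_0(t)$ are distinct and form the two disjoint increasing paths
\begin{align*}
R&:\quad \dots,-11,-10,-7,-6,-3,-2,1,3,5,\dots\\
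R'&:\quad \dots,-9,-8,-5,-4,-1,2,4,6,\dots
\end{align*}
shown in Figure~\ref{two paths}. The vertices of $R$ are the positive odd integers and the negative integers congruent to $1$ or $2$ modulo $4$. The vertices of $R'$ are all other nonzero integers. This proves~(1).

For~(2), put $\varphi(t)=t$ if $t<i$, and $\varphi(t)=\max F_0(t)$ if $t\geq i$. In the first case, both $F_i(t)$ and $F_0(t)$ contain $t$. In the second, $\max F_0(t)\in\{t+1,t+3\}=F_i(t)$. Values of the first kind are smaller than $i$, and values of the second kind are larger than $i$. Since $R$ and $R'$ are disjoint and increasing, different edges have different maxima. So $\varphi$ is injective.

For~(3), let $c$ be the element of $\{u,u+1,u+3\}$ not in $F_0(u)$. We check that $c$ is not on the path which contains the edge $F_0(u)$.

\begin{enumerate}
\item[(a)] If $u\in\{0,-1,-3\}$, then $c=0$, which is on neither path.
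\item[(b)] If $u>0$, then $c=u$ and $u+1\in F_0(u)$ are positive and have different parities.
\item[(c)] If $u\leq -2$ is even, then $u\in F_0(u)$ and $c=u+1$ are negative, and $(u,c)$ is congruent to $(2,3)$ or $(0,1)$ modulo $4$.
\item[(d)] If $u\leq -5$ is odd, then $u\in F_0(u)$ and $c=u+3$ are negative, and $(u,c)$ is congruent to $(1,0)$ or $(3,2)$ modulo $4$.
\end{enumerate}

On the path containing $F_0(u)$, orient every other edge away from $F_0(u)$. On the second path, orient every edge away from $c$, or away from an arbitrary vertex if $c=0$. Let $\psi(t)$ be the head of $F_0(t)$. No vertex is the head of two edges, and none of $u,u+1,u+3$ is a head at all.
\end{proof}

We can now describe the core.

\begin{const}\label{main const}
Let $k$ and $r$ be as in Theorem~\ref{main}, and put $m=\lfloor s/2\rfloor$. Let $g_1=2$ if $s$ is even and $g_1=3$ if $s$ is odd, and let $g_2=\dots=g_m=2$, so that $\sum_t g_t=s$. Partition $[k]$ into \textit{groups} $Z_1,\dots,Z_{m+3}$, all of size at least $2$, with $Z_1,Z_2,Z_4$ of size at least $g_1$.

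Take disjoint tiles $T_1,\dots,T_m$, where $T_t$ has width $g_t$. Assign the three sides of $T_t$ to the groups $Z_t,Z_{t+1},Z_{t+3}$, and place the vertices of each side in distinct parts indexed by its group. Form $H$ by keeping the edges of the tiles, and joining two vertices of different tiles exactly when they lie in different groups.

For $j\in[m+3]$, let $S_j$ be the set consisting, for each $t\in[m]$, of the two sides of $T_t$ in the groups indexed by $F_j(t)$. Set $A_i=S_j$ for every $i\in Z_j$.
\end{const}

The partition into groups requires $k\geq 2m+6=r+4$ when $r$ is even, and $k\geq 2m+9=r+6$ when $r$ is odd. These are the hypotheses of Theorem~\ref{main}.

\begin{lemma}\label{is core}
Construction~\ref{main const} is a $(k,r)$-core, and $|A_i|=2s$ for every $i\in[k]$.
\end{lemma}

\begin{proof}
Two vertices in the same part belong to different tiles and to the same group, so the parts are independent. We have $|S_j|=\sum_t 2g_t=2s$. By Lemma~\ref{paths}(1), $S_j$ has no vertex in group $Z_j$, and so $A_i\cap H_i=\emptyset$ for all $i$.

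We start with (C1). By Proposition~\ref{tiles}(1), a clique in $S_j$ has at most $g_t$ vertices in $T_t$, and hence at most $s$ vertices in all. Now let $K$ be any clique of $H$, and let $n_t$ be the number of sides of $T_t$ which it meets. Then $K$ has no vertex in $T_t$ if $n_t=0$. By Proposition~\ref{tiles}(1) and~(3), it has at most $g_t$ if $n_t\in\{1,2\}$, and at most $g_t+1$ if $n_t=3$. In every case,
\[|K\cap V(T_t)|\leq g_t+\frac{n_t-1}{2}.\]
Vertices of different tiles in a common group are non-adjacent, so the sides met by $K$ lie in distinct groups, and $\sum_t n_t\leq m+3$. Summing over $t$ gives $|K|\leq s+\frac32$, and thus $|K|\leq s+1$.

For (C2), let $i,j\in[m+3]$, possibly equal, and take $\varphi$ from Lemma~\ref{paths}(2). For each $t\in[m]$, the side of $T_t$ in group $Z_{\varphi(t)}$ is contained in $S_i\cap S_j$. These sides lie in distinct groups, so their union is an $s$-clique.

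For (C3), let $w\notin S_j$, say $w\in V(T_u)$. By Proposition~\ref{tiles}(2), $w$ is complete to a $g_u$-clique $K\subseteq S_j\cap V(T_u)$. Take $\psi$ from Lemma~\ref{paths}(3), and for each $t\in[m]\setminus\{u\}$, select the side of $T_t$ in group $Z_{\psi(t)}$. The selected sides are contained in $S_j$. They lie in distinct groups, none of which contains a side of $T_u$, so they are complete to each other and to $V(T_u)$. Together with $K$, they form an $s$-clique in $S_j\cap N(w)$.
\end{proof}

It remains to see that Construction~\ref{main const} cannot be improved by more than an additive constant. We use a classical lemma of Hajnal.

\begin{lemma}[\cite{Hajnal}]\label{hajnal}
If $\mathcal{K}$ is a nonempty family of $s$-cliques in a graph with no $(s+1)$-clique, then
\[\Big|\bigcup_{K\in\mathcal{K}}K\Big|+\Big|\bigcap_{K\in\mathcal{K}}K\Big|\geq 2s.\]
\end{lemma}

In the spirit of~\cite{HLM}, we obtain a small set which dominates all vertices of low degree by looking around a few vertices of bounded degree. Here the set has constant size, and it dominates $2s$ times over.

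\begin{lemma}\label{dominating}
Let $k\geq r\geq 3$ and $n\geq 8s$, and let $G$ be a $K_r$-saturated subgraph of $K_{k\times n}$ with at most $2skn$ edges. There is a set $D\subseteq V(G)$ with $|D|\leq 4sk(4sk+1)$ such that every vertex of degree less than $4s$ has at least $2s$ neighbors in $D$.
\end{lemma}

\begin{proof}
Each part $V_j$ is independent, so its degrees sum to at most $2skn$. Hence at least $n/2\geq 4s$ of its vertices have degree at most $4sk$. Let $Y_j$ consist of $4s$ such vertices, and let $D$ consist of the vertices of $Y_1,\dots,Y_k$ and all their neighbors. Then $|D|\leq 4sk(4sk+1)$.

Suppose that $v\in V_i$ has $d(v)<4s$. For each $j\neq i$, some $y_j\in Y_j$ is not adjacent to $v$. By saturation, there is an $s$-clique $Q_j\subseteq N(v)\cap N(y_j)\subseteq D$. This clique avoids both $V_i$ and $V_j$, so no vertex lies in all of the $Q_j$. Since $N(v)$ contains no $(s+1)$-clique, Lemma~\ref{hajnal} shows that the $Q_j$ cover at least $2s$ vertices.
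\end{proof}

\mainthm*

\begin{proof}
The upper bound follows from Lemma~\ref{is core} and Proposition~\ref{blow up}. For the lower bound, let $n\geq 8s$, and let $G$ be a $K_r$-saturated subgraph of $K_{k\times n}$. We may assume that $G$ has at most $2skn$ edges, and take $D$ from Lemma~\ref{dominating}. Give each edge with exactly one end outside $D$ to that end, and share each edge with both ends outside $D$ equally between them. A vertex $v\notin D$ with $d(v)\geq 4s$ receives at least $d(v)/2\geq 2s$. Any other vertex outside $D$ receives at least $2s$ from its edges to $D$. So $G$ has at least $2s(kn-|D|)$ edges, which shows that
\begin{equation}\label{lower}
\sat(n,k,r)\geq k(2r-4)n-O(1)
\end{equation}
for all $k\geq r\geq 3$.
\end{proof}

\section{Upper bounds for fewer parts}\label{few section}

For $r=7$, Construction~\ref{main const} uses two tiles and thirteen parts. One part can be saved by letting two sides of the smaller tile share parts with a single side of the larger.

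\begin{const}\label{small const}
Let $X$ be a tile of width $3$ with sides $X_0,X_1,X_2$, and let $Y$ be a tile of width $2$ with sides $Y_0,Y_1,Y_2$. Place the vertices of each side in the parts listed below, one in each.
\[\begin{array}{c|cccccc}
\text{side} & X_0 & X_1 & X_2 & Y_0 & Y_1 & Y_2\\ \hline
\text{parts} & 1,2,3 & 4,5,6 & 7,8,9 & 10,11 & 7,12 & 8,9
\end{array}\]
Add all edges between $X$ and $Y$, except that the vertex of $X_2$ in part $7$ has no neighbor in $Y_1$, and the other two vertices of $X_2$ have no neighbor in $Y_2$. Let $A_i$ contain all vertices other than those of the two sides shown here.
\[\begin{array}{c|ccccc}
i & 1,2,3 & 4,5,6 & 7,12 & 8,9 & 10,11\\ \hline
\text{omitted sides} & X_0,Y_2 & X_1,Y_2 & X_2,Y_1 & X_2,Y_2 & X_2,Y_0
\end{array}\]
\end{const}

\smallcase*

\begin{proof}
In Construction~\ref{small const}, the parts are independent, and each $A_i$ has ten vertices, none in part $i$. By Proposition~\ref{blow up} and~\eqref{lower}, it is enough to verify (C1)--(C3) with $s=5$. Note that $Y_0$ is complete to $X$, and that $X_0\cup X_1$ is complete to $Y$.

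By Proposition~\ref{tiles}(1), no $A_i$ contains a $6$-clique. By Proposition~\ref{tiles}(3), a $7$-clique would have four vertices in $X$ and three in $Y$, and so would meet all six sides. But no vertex of $X_2$ has neighbors in both $Y_1$ and $Y_2$. This gives (C1).

Any two sets $A_i,A_j$ share a side of $X$ and a side of $Y$. If both contain $Y_0$, then $Y_0$ and a shared side of $X$ form a $5$-clique. Otherwise, one of them omits $X_2$, so they share $X_0$ or $X_1$, which forms a $5$-clique with a shared side of $Y$. This gives (C2).

Finally, let $w\notin A_i$, and let $K\subseteq A_i$ be the clique in the tile of $w$ given by Proposition~\ref{tiles}(2). We need a side of the other tile which lies in $A_i$ and is complete to $K\cup\{w\}$. If $w$ is in $Y$, take one of $X_0,X_1$ which lies in $A_i$. If $w$ is in $X$ and $Y_0\subseteq A_i$, take $Y_0$. In the remaining case, $i\in\{10,11\}$, so $w\in X_2$ and $K\subseteq X_0\cup X_1$, and we take whichever of $Y_1,Y_2$ is complete to $w$. This gives (C3).
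\end{proof}

When $k=r$, an $s$-clique in $A_i\cap A_j$ must meet every part other than $H_i$ and $H_j$, so we cannot afford to leave whole groups unused. Instead, we divide the parts into blocks. Pairs $i,j$ from different blocks are served by about $2s$ shared vertices. Pairs from the same block are served by vertices private to that block, and we make sure that the private vertices cannot be added to the sets $A_i$ of other blocks. The private vertices form a graph of the kind that underlies the upper bound in~\cite{GKP}.

\begin{const}\label{block const}
Let $k\geq r\geq 4$ and $f=\lfloor\sqrt s\rfloor$. Divide $[s]$ into $f$ intervals, called \textit{blocks}, whose sizes are as equal as possible. Since $s\geq 2$ and $f^2\leq s\leq f(f+2)$, each block has between $2$ and $f+2$ elements. For each block $B$, with least element $z$, the graph $H$ has the following vertices:
\begin{itemize}
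\item a vertex $h_t$ in part $t$, for each $t\in B$;
\item a vertex $b_t$ in part $z$, for each $t\in B\setminus\{z\}$;
\item vertices $p_B$ and $e_B$ in part $s+1$, and a vertex $q_B$ in part $s+2$;
\item a set $W_B$, which has a vertex $w_{t,a}$ in part $t+a$ whenever $t,t+2\in B$ and $a\in\{0,1,2\}$.
\end{itemize}
Parts $r+1,\dots,k$ are empty. Vertices in different parts are adjacent, with the following exceptions for each block $B$:
\begin{enumerate}
\item $b_t$ is not adjacent to $h_t$;
\item $p_B$, $q_B$, and $h_z$ are pairwise non-adjacent;
\item $e_B$ is not adjacent to any $h_t$ or $b_t$ with $t\in B$;
\item $w_{t,0}$, $w_{t,1}$, and $w_{t,2}$ are pairwise non-adjacent;
\item there is no edge between $W_B$ and $W_{B'}$ for $B'\neq B$.
\end{enumerate}
Let $P$ be the set of vertices lying in no $W_B$. Set $A_i=(P\cup W_B)\setminus H_i$ if $i$ is in the block $B$, and $A_i=P\setminus H_i$ if $i>s$.
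\end{const}

We have $|P|=s+(s-f)+3f=2s+2f$ and $|W_B|=3(|B|-2)\leq 3f$. Thus $|A_i|\leq 2s+5\sqrt s$ for every $i$.

\fewparts*

\begin{proof}
By Proposition~\ref{blow up}, we need only show that Construction~\ref{block const} is a $(k,r)$-core. Say that a clique \textit{misses} $i\in[r]$ if it has no vertex in part $i$. An $s$-clique is then a clique which misses exactly two indices.

\begin{claim}\label{no large clique}
Condition \textup{(C1)} holds.
\end{claim}

\begin{proof}[Proof of Claim~\ref{no large clique}]
\renewcommand{\qedsymbol}{$\diamondsuit$}
Let $K$ be a clique, and let $B$ be a block with least element $z$. We make two observations.

\begin{enumerate}
\item[(a)] If $e_B\in K$, then $K$ misses at least two indices in $B$. Indeed, its vertices in the parts indexed by $B$ all belong to $W_B$, and a clique in $W_B$ has at most $|B|-2$ vertices.
\item[(b)] If $K$ contains $p_B$ or $q_B$ and avoids $W_B$, then $K$ misses an index in $B$. Indeed, $h_z\notin K$, so either $K$ misses $z$, or $K$ contains some $b_t$ with $t\in B$ and misses $t$.
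\end{enumerate}

Suppose first that $K\subseteq P$. If $K$ contains some $e_B$, then $|K|\leq s$ by (a). If not, then by (b), each of $s+1$ and $s+2$ is either missed itself or accounts for a missed index in some block. These blocks are different, as $p_B$ and $q_B$ are non-adjacent. So again $|K|\leq s$. This deals with $A_i$ for $i>s$.

Next, suppose that $i\in B$ and that $K\subseteq A_i$ is an $(s+1)$-clique. Then $i$ is the only index which $K$ misses. By (a), the vertices of $K$ in parts $s+1$ and $s+2$ are $p_{B'}$ and $q_{B''}$ for some blocks $B',B''$, which must be distinct. One of them differs from $B$, and by (b), $K$ misses an index in it. This is a contradiction.

Finally, an $(s+2)$-clique of $H$ would lie in $P\cup W_B$ for some block $B$. Deleting its vertex in a part $i\in B$ would leave an $(s+1)$-clique in $A_i$.
\end{proof}

\begin{claim}\label{shared cliques}
If $i,j\in[r]$ are distinct and are not in a common block, then $P$ contains a clique $Q_{ij}$ which misses exactly $i$ and $j$.
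\end{claim}

\begin{proof}[Proof of Claim~\ref{shared cliques}]
\renewcommand{\qedsymbol}{$\diamondsuit$}
Start with the clique $\{h_1,\dots,h_s\}$. If $i$ is in a block with least element $z$, then delete $h_i$; if moreover $i\neq z$, then also replace $h_z$ by $b_i$. Do the same for $j$. The number of blocks altered equals the size of $\{s+1,s+2\}\setminus\{i,j\}$, so we may match the altered blocks with the elements of this set. Add $p_B$ if $B$ is matched with $s+1$, and $q_B$ if $B$ is matched with $s+2$. The resulting set contains none of the non-adjacent pairs of Construction~\ref{block const}, and has one vertex in each part indexed by $[r]\setminus\{i,j\}$.
\end{proof}

We turn to (C2) and (C3). For $i>r$, the set $A_i=P$ contains both $A_{s+1}$ and $A_{s+2}$, and omits only vertices of the sets $W_B$. It therefore suffices to check the two conditions for indices in $[r]$.

If $i$ and $j$ are not in a common block, then $Q_{ij}\subseteq A_i\cap A_j$. Suppose instead that $i,j\in B$, and let $z$ be the least element of $B$. Whenever $t,t+2\in B$, the $(t-z+1)$-th smallest element of $B\setminus\{i,j\}$ equals $t+a$ for some $a\in\{0,1,2\}$, and we select $w_{t,a}$. These $|B|-2$ vertices, together with $e_B$, $q_B$, and all $h_t$ with $t\notin B$, form an $s$-clique in $A_i\cap A_j$. This proves (C2).

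Lastly, let $w\notin A_i\cup H_i$. Then $w\in W_B$ for some block $B$ not containing $i$, and $w$ lies in a part $j\in B$. It is adjacent to every vertex of $P\setminus H_j$, so $Q_{ij}\subseteq A_i\cap N(w)$. This proves (C3).
\end{proof}

\section{Conclusion}

The value of $\alpha(k,r)$ is now known outside the strip $r\leq k\leq r+5$, and inside the strip it is known up to a factor $1+O(r^{-1/2})$. Some condition on $k-r$ is necessary in Theorem~\ref{main}, since $\alpha(r,r)>r(2r-4)$ by Theorem~\ref{known}. We do not know whether one additional part is already enough.

\begin{prob}
Is $\alpha(k,r)=k(2r-4)$ whenever $r$ is sufficiently large and $k\geq r+1$?
\end{prob}

On the diagonal, Theorem~\ref{few parts} settles the leading term and leaves the next one open.

\begin{prob}
Find the order of growth of $\alpha(r,r)-r(2r-4)$. Is it $\Theta(r^{3/2})$?
\end{prob}

\begin{thebibliography}{99}

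\bibitem{Bollobas}
B.~Bollob\'as.
On a conjecture of Erd\H{o}s, Hajnal and Moon.
\emph{Amer. Math. Monthly}, 74:178--179, 1967.

\bibitem{survey}
B.~L. Currie, J.~R. Faudree, R.~J. Faudree, and J.~R. Schmitt.
A survey of minimum saturated graphs.
\emph{Electron. J. Combin.}, Dynamic Survey DS19.

\bibitem{EHM}
P.~Erd\H{o}s, A.~Hajnal, and J.~W. Moon.
A problem in graph theory.
\emph{Amer. Math. Monthly}, 71:1107--1110, 1964.

\bibitem{FJPW}
M.~Ferrara, M.~S. Jacobson, F.~Pfender, and P.~S. Wenger.
Graph saturation in multipartite graphs.
\emph{J. Comb.}, 7:1--19, 2016.

\bibitem{GKP}
A.~Gir\~ao, T.~Kittipassorn, and K.~Popielarz.
Partite saturation of complete graphs.
\emph{SIAM J. Discrete Math.}, 33:2346--2359, 2019.

\bibitem{Hajnal}
A.~Hajnal.
A theorem on $k$-saturated graphs.
\emph{Canad. J. Math.}, 17:720--724, 1965.

\bibitem{HLM}
A.~Halfpap, B.~Lidick\'y, and T.~Masa\v{r}\'ik.
Proper rainbow saturation numbers for cycles.
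arXiv preprint, March 2024.

\bibitem{Roberts}
B.~Roberts.
Partite saturation problems.
\emph{J. Graph Theory}, 85:429--445, 2017.

\bibitem{Wessel}
W.~Wessel.
\"Uber eine Klasse paarer Graphen, I: Beweis einer Vermutung von Erd\H{o}s, Hajnal und Moon.
\emph{Wiss. Z. Techn. Hochsch. Ilmenau}, 12:253--256, 1966.

\bibitem{XHLQ}
Y.~Xu, Z.~He, M.~Lu, and Y.~Qiu.
All minimum $C_4$-saturated multipartite graphs.
arXiv:2606.28903, 2026.

\end{thebibliography}

\end{document}
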